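\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\varepsilon}
\newcommand{\V}[1]{\boldsymbol{#1}}
\newcommand{\OG}{\overline{\Gamma}}
\newcommand{\dedit}{\delta_{\mathrm{edit}}}
\newcommand{\cut}{\operatorname{cut}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Semi-inducibility of 4-vertex graphs without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a graph $H$ with red and blue edges, the semi-inducibility problem is to maximise, over $n$-vertex graphs $G$, the number of injections $V(H)\to V(G)$ under which red edges become edges and blue edges become non-edges. Bodn\'ar and Pikhurko solved it for nine 4-vertex graphs $H$, using computer-generated flag algebra certificates for five of them. We give a short, self-contained proof of their theorem that can be checked by hand. It yields all nine constants, the structure of almost extremal graphs, the six exact results on complete partite extremal graphs, and perfect stability in five of these six cases.
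\end{abstract}

\section{Introduction}

Let $H$ be a 4-vertex graph, each edge of which is red or blue. An \emph{embedding} of $H$ into a graph $G$ is an injection $V(H)\to V(G)$ under which red edges become edges and blue edges become non-edges. Write $\Lambda_H(G)$ for the number of embeddings and $\Lambda_H(n)$ for its maximum over $n$-vertex graphs. By averaging, the \emph{semi-inducibility constant}
\[
\lambda_H:=\lim_{n\to\infty}\Lambda_H(n)/n^4
\]
exists. The study of these quantities, for $H$ of any order, was begun by Basit, Granet, Horsley, K\"undgen and Staden~\cite{BGHKS}. It extends the inducibility problem of Pippenger and Golumbic~\cite{PG}; see also~\cite{BLMPV,BP2}.

Up to isomorphism and exchange of colours, there are 18 non-complete 4-vertex graphs $H_0,\dots,H_{17}$ that use both colours and have no isolated vertex. We number them as Bodn\'ar and Pikhurko~\cite{BP} do. Eight were dealt with in~\cite{BGHKS,BP2}, and the nine in Table~\ref{ta:main} were resolved in~\cite{BP}. The constant of the last one, $H_3$, was found later by Deng~\cite{Deng}.

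An $n$-vertex graph $G$ is \emph{extremal} if $\Lambda_H(G)=\Lambda_H(n)$. A sequence of graphs $G$ of order $n\to\infty$ is \emph{almost extremal} if $\Lambda_H(G)=(\lambda_H+o(1))n^4$. A \emph{blowup of $K_m$} is a complete $m$-partite graph, with empty parts allowed. The problem is \emph{perfectly $K_m$-stable}~\cite{PST} if there is $C$ such that every graph $G$ of order $n\ge C$ can be turned into a blowup of $K_m$ by changing at most
\[
C\,\bigl(\Lambda_H(n)-\Lambda_H(G)\bigr)/n^2
\]
adjacencies. For a positive vector $\V x=(x_0,\dots,x_{m-1})$ with sum $1$, let $T(\V x)$ be a complete $m$-partite graph of order $n$ with part sizes $x_jn+O(1)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|c|l}
\hline
$i$ & Red edges & Blue edges & $\lambda_{H_i}$ & Structure\\
\hline\hline
0 & $02$ & $13$ & $1/4$ & edge density $1/2+o(1)$\\
1 & $01$ & $02,03$ & $4/27$ & almost $1/3$-regular\\
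4 & $02,03,13$ & $01$ & $4/27$ & $\V x=(1/3,1/3,1/3)$\\
5 & $01,02,03$ & $13$ & $\frac{7879-171\sqrt{57}}{43904}$ & $\V x=(1-4\alpha,\alpha,\alpha,\alpha,\alpha)$\\
6 & $02$ & $01,03,13$ & $1/8$ & $\V x=(1/2,1/2)$\\
9 & $01,02,12,23$ & $03$ & $12/125$ & $\V x=(1/5,\dots,1/5)$\\
10 & $01,12$ & $02,03$ & $1/8$ & $\V x=(1/2,1/2)$\\
11 & $02,03$ & $01,23$ & $1/8$ & $\V x=(1/2,1/2)$\\
15 & $01,02$ & $03,12,13$ & $1/27$ & almost $1/3$-regular, $o(n^3)$ triangles\\
\hline
\end{tabular}
\caption{The nine graphs, on the vertex set $\{0,1,2,3\}$. Here $\alpha=(13-\sqrt{57})/56$, and \emph{almost $c$-regular} means that all but $o(n)$ degrees are $(c+o(1))n$.}
\label{ta:main}
\end{table}

\begin{theorem}[Bodn\'ar and Pikhurko~\cite{BP}]\label{th:main}
The constants $\lambda_{H_i}$ are as in Table~\ref{ta:main}. Moreover, the following hold, where $\V x$ is the vector in row $i$ and $m$ is its length.
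\begin{enumerate}[(a)]
\item For $i\in\{0,1,15\}$, a sequence is almost extremal if and only if it has the listed structure.
\item For $i\in\{4,5,6,9,10,11\}$, every almost extremal sequence is within $o(n^2)$ changes of adjacency from $T(\V x)$, so the optimal part ratios are unique. Also, every extremal graph of large order is a blowup of $K_m$.
\item For $i\in\{4,5,9,10,11\}$, the problem is perfectly $K_m$-stable.
\end{enumerate}
\end{theorem}

The proof in~\cite{BP} treats $H_5,H_6,H_9,H_{10},H_{11}$ by flag algebra computations~\cite{Razborov} on graphs with $8,5,7,5,4$ vertices respectively. Its structural part also uses the induced removal lemma and stability criteria from~\cite{LPSS,PST}. The proof below invokes none of these. It rests on four observations.
\begin{itemize}
\item The bound for $H_{10}$ follows from the fact that a cut has no more edges than the whole graph. The density of $H_{11}$ never exceeds that of $H_{10}$.
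\item For $H_6$, a count at a vertex of minimum degree shows that extremal graphs are almost $1/2$-regular. In such graphs $H_6$ and $H_{10}$ have asymptotically the same density.
\item Zykov's symmetrisation~\cite{Zykov} applies to $H_4$ and $H_9$ as well as to $H_5$. The optimal part ratios for $H_5$ and $H_9$ are then found from one cubic equation.
\item For stability it suffices to study graphs that cannot be noticeably improved by changing a pair or a vertex. This is a finite form of Ekeland's variational principle~\cite{Ekeland}, used in the manner of the selection principle of Cicalese and Leonardi~\cite{CL}.
\end{itemize}

We know of no earlier computer-free proof of Theorem~\ref{th:main}. Chen~\cite{Chen} mentions flag-algebra-free proofs of some semi-inducibility bounds, without naming the graphs. The paper~\cite{BP} also has finer results for finite $n$ on $H_0$, $H_1$ and $H_{15}$. These are proved there by hand, are not part of Theorem~\ref{th:main}, and are not reproved here.

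Section~\ref{se:prelim} sets up notation and proves the general lemmas. Section~\ref{se:cases} goes through the nine graphs, ending with those that need symmetrisation.

\section{Preliminaries}\label{se:prelim}

\subsection{Graphs}

Let $G$ be a graph of order $n$ and let $\mu$ be the uniform probability measure on $V(G)$. All integrals are with respect to $\mu$. Write $\Gamma(v)$ for the neighbourhood of $v$, and put $\OG(v):=V(G)\setminus\Gamma(v)$, $d(v):=\mu(\Gamma(v))$ and $\rho:=\int d$. An integral $\iint_{v\sim w}$ is over ordered adjacent pairs, and $e(X,Y)$ is the measure of the set of adjacent pairs in $X\times Y$.

A \emph{homomorphism} is defined like an embedding but need not be injective; a vertex counts as non-adjacent to itself. Let $t_i(G)$ be the probability that a random map $V(H_i)\to V(G)$ is a homomorphism. We drop the subscripts $i$ and $H$ when the graph is clear. Thus $\Lambda(G)=t(G)n^4+O(n^3)$. Let $\Lambda(G,u)$ count the embeddings whose image contains $u$.

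To \emph{flip} a pair is to change its adjacency. For graphs on the same vertex set, $|G\triangle G'|$ is the number of pairs on which they differ. Its minimum over all relabellings is $\dedit(G,G')$. The first assertion of Theorem~\ref{th:main}(b) will be called \emph{stability}. In asymptotic statements a graph stands for a sequence of graphs of order $n\to\infty$, and we pass to subsequences freely.

\subsection{Critical graphs}

Call $G$ \emph{critical} if there is $\eta=o(1)$ such that
\[
\Lambda(G')\le\Lambda(G)+\eta n^2\,|G\triangle G'|\quad\text{for every graph $G'$ on $V(G)$.}
\]
Extremal graphs are critical, and critical graphs are almost extremal.

\begin{lemma}\label{lm:critical}
\leavevmode
\begin{enumerate}[(a)]
\item If $G$ is critical, then $\Lambda(G,u)=(4\lambda+o(1))n^3$ uniformly in $u$.
\item Every almost extremal graph is within $o(n^2)$ flips of a critical one.
\item If every critical sequence eventually consists of blowups of $K_m$, then the problem is perfectly $K_m$-stable.
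\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replacing $u$ by a clone of $w$ takes fewer than $n$ flips and changes $\Lambda$ by $\Lambda(G,w)-\Lambda(G,u)+O(n^2)$. So the numbers $\Lambda(G,u)$ agree up to $o(n^3)$. Their mean is $4\Lambda(G)/n$.

(b) Let $\Lambda(n)-\Lambda(G_0)\le\eta^2n^4$ with $0<\eta=o(1)$. Choose $G$ to maximise $\Lambda(G)-\eta n^2|G\triangle G_0|$. It is critical by the triangle inequality, and comparison with $G_0$ gives $|G\triangle G_0|\le\eta n^2$.

(c) Let $D(G)$ be the least number of flips that turn $G$ into a blowup of $K_m$. If perfect stability fails, then for every $j$ there is $n\ge j$ such that the maximum of $\Lambda(G)+n^2D(G)/j$ over $n$-vertex graphs exceeds $\Lambda(n)$. The maximisers have $D(G)>0$. They form a critical sequence, since a flip changes $D$ by at most $1$.
\end{proof}

\subsection{Attaching a vertex}

Fix $\V x$ with $m\ge2$ entries, and let $T:=T(\V x)$ have parts $U_0,\dots,U_{m-1}$. Add a vertex $u$ with $y_j|U_j|$ neighbours in $U_j$ for each $j$. The number of embeddings through $u$ is a cubic polynomial in the numbers of neighbours and non-neighbours of $u$ in the parts. Hence it equals $p(\V y)n^3+O(n^2)$ for a polynomial $p$, and giving $u$ one more neighbour in $U_j$ changes it by
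\begin{equation}\label{eq:flip}
x_j^{-1}\,\frac{\partial p}{\partial y_j}(\V y)\,n^2+O(n).
\end{equation}
When computing $p$, we list four terms, in which $u$ is the image of $0,1,2,3$ in this order. We abbreviate $S:=\sum_j y_j$ and $Q:=\sum_j y_j^2$.

Let $\V c_j$ be the corner of $[0,1]^m$ whose only zero is in position $j$; it describes a clone of a vertex of $U_j$. A corner is a \emph{peak} if $p$ has negative derivative there along each of the $m$ edges of the cube that leave it. Put
\[
Z:=\{\V y\in[0,1]^m: p(\V y)\ge4\lambda\}.
\]
Call $\V x$ \emph{rigid} if $Z=\{\V c_0,\dots,\V c_{m-1}\}$ and all these points are peaks. This combines the strictness and flip-averseness conditions of Pikhurko, Slia\v can and Tyros, and Corollary~\ref{co:rigid} below is a version of their criterion~\cite[Theorem~5.8]{PST}.

\begin{lemma}\label{lm:local}
Suppose that every point of $Z$ is a peak. Then there is $\e>0$ with the following property. If $G$ is critical, $n$ is large and $D:=\dedit(G,T)\le\e n^2$, then each vertex $u$ can be given a type $\V z(u)\in Z$ so that the sets $V_j:=\{u:\V z(u)=\V c_j\}$ have sizes $x_jn+O(1+D/n)$ and
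\begin{equation}\label{eq:rule}
uw\in E(G)\iff z_j(u)=1,\qquad\text{for all $j$, all $w\in V_j$ and all $u\ne w$.}
\end{equation}
\end{lemma}

\begin{proof}
Take $\gamma>0$ small and $\e>0$ much smaller. Implicit constants will depend only on $H$ and $\V x$. Label $G$ so that $|G\triangle T|=D$, and let $y_j(u):=|\Gamma(u)\cap U_j|/|U_j|$. Then $\Lambda(G,u)=(p(\V y(u))+O(\e))n^3$. By Lemma~\ref{lm:critical}(a) and compactness, $\V y(u)$ is within $\gamma$ of a point of $Z$, which we take as $\V z(u)$.

A vertex of $U_j\setminus V_j$ lies in $\Omega(n)$ pairs of $G\triangle T$, so there are $O(D/n)$ such vertices. This gives the sizes of the sets $V_j$. It also shows that, for each $u$, only $O(\gamma n)$ vertices $w$ violate~\eqref{eq:rule}.

Suppose that $u$ and $w\in V_j$ violate~\eqref{eq:rule}. For all but $O(\gamma n^2)$ choices of two further vertices, both lie in $\bigcup_i V_i$ and the other five pairs of the resulting 4-set obey~\eqref{eq:rule}. So, up to $O(\gamma n^2)$, flipping $uw$ has the same effect on $\Lambda$ as correcting a single wrong pair between $U_j$ and a vertex otherwise attached to $T$ according to $\V z(u)$. As $\V z(u)$ is a peak, \eqref{eq:flip} shows that this is a gain of $\Omega(n^2)$. This contradicts criticality.
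\end{proof}

Together with Lemma~\ref{lm:critical}(c), this gives the following.

\begin{corollary}\label{co:rigid}
If $\V x$ is rigid, then there is $\e>0$ such that every critical $G$ of large order with $\dedit(G,T)\le\e n^2$ is a blowup of $K_m$. If the problem is also stable, then it is perfectly $K_m$-stable; in particular, large extremal graphs are blowups of $K_m$.\qed
\end{corollary}

\begin{lemma}\label{lm:convex}
Suppose that $p$ is convex in each variable separately, equals $4\lambda$ at every $\V c_j$, and is smaller at all other corners. Then $\V x$ is rigid.
\end{lemma}

\begin{proof}
The value $p(\V y)$ is at most an average, with positive weights, of the values at the corners of the smallest face containing $\V y$. No edge of the cube joins two of the $\V c_j$, so $Z$ is as required. Along an edge leaving $\V c_j$, the function $p$ is convex and ends lower than it starts. So its initial slope is negative.
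\end{proof}

\section{Individual cases}\label{se:cases}

\subsection{Graphs $H_0$, $H_1$ and $H_{15}$}

Here we argue as in~\cite{BP}. The formulas $t_0=\rho(1-\rho)$ and $t_1=\int d(1-d)^2$ settle the first two cases, because $z(1-z)$ and $z(1-z)^2$ are maximised on $[0,1]$ only at $1/2$ and $1/3$ respectively. With $r(v,w):=\mu(\Gamma(w)\setminus\Gamma(v))$, mapping $1$ to $v$ and $0$ to $w$ gives
\[
t_{15}=\iint_{v\sim w}r(v,w)\bigl(1-d(v)-r(v,w)\bigr)\le\frac14\int d(1-d)^2\le\frac1{27}.
\]
Equality holds asymptotically if and only if $G$ is almost $1/3$-regular and $r=1/3+o(1)$ on all but $o(n^2)$ edges. Given the first condition, the second says that there are $o(n^3)$ triangles. Balanced blowups of the 6-cycle satisfy both.

\subsection{Graphs $H_{10}$ and $H_{11}$}

\begin{theorem}\label{th:10}
For $H_{10}$ and $H_{11}$, we have $\lambda=1/8$, and the problem is stable with $\V x=(1/2,1/2)$ and perfectly $K_2$-stable.
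\end{theorem}

\begin{proof}
In both cases $T(\V x)$ gives $\lambda\ge1/8$. Let $\cut(v):=e(\Gamma(v),\OG(v))$, which is at most $|E(G)|/n^2=\rho/2$. Mapping $0$ to $v$, we get
\begin{equation}\label{eq:10}
t_{10}=\int(1-d(v))\cut(v)\le(1-\rho)\max_v\cut(v)\le\frac{\rho(1-\rho)}2\le\frac18.
\end{equation}
If $t_{10}=1/8-o(1)$, then $G$ has $(1/4+o(1))n^2$ edges and all but $o(n^2)$ of them lie in one cut. So $\dedit(G,T(\V x))=o(n^2)$.

Both $H_{10}$ and $H_{11}$ consist of a red 2-edge path whose ends are joined in blue, and a pendant blue edge. That edge is attached to an end of the path in $H_{10}$ and to its centre in $H_{11}$. Map the centre to $w$ and this end to $v$. Since $r(v,w)-r(w,v)=d(w)-d(v)$, we have
\[
t_{10}-t_{11}=\iint_{v\sim w}r(v,w)\bigl(d(w)-d(v)\bigr)=\frac12\iint_{v\sim w}\bigl(d(w)-d(v)\bigr)^2\ge0.
\]
(This square also occurs in the certificate for $H_{11}$ in~\cite{BP}.) So the upper bound and stability pass to $H_{11}$.

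For $H_{10}$ and $H_{11}$ respectively,
\begin{align*}
8p&=(2-S)(S-2y_0y_1)+Q+(S-2y_0y_1)+(2-S)\\
&=2+2S-2y_0y_1(4-S),\\
8p&=(2-S)Q+(2-S)+(S-2y_0y_1)+(S-2y_0y_1)\\
&=2+2S-y_0y_1(4+S)-y_0(1-y_0)^2-y_1(1-y_1)^2.
\end{align*}
Both are at most $2+2S-4y_0y_1=4-2y_0y_1-2(1-y_0)(1-y_1)$, with equality at $\V c_0$ and $\V c_1$. This bound equals $4$ at these two points, has slope $-2$ along the edges leaving them, and is below $4$ elsewhere. Hence $\V x$ is rigid and Corollary~\ref{co:rigid} applies.
\end{proof}

\subsection{Graph $H_6$}

Again let $\V x=(1/2,1/2)$. The graph $T(\V x)$ gives $\lambda\ge1/8$.

\begin{lemma}\label{lm:regular}
Every critical graph for $H_6$ is almost $1/2$-regular.
\end{lemma}

\begin{proof}
Let $u$ have minimum degree and assume that $\delta:=d(u)$ converges. By Lemma~\ref{lm:critical}(a), $\Lambda(G,u)\ge(1/2-o(1))n^3$. If $\delta\to0$, then $\Lambda(G,u)/n^3=2\int d(1-d)+o(1)$ and the lemma follows. If $\lim\delta\ge1/2$, it follows from $t_6\le\int d(1-d)^2$, since $z(1-z)^2$ decreases strictly from $1/8$ on $[1/2,1]$. It remains to rule out $0<\lim\delta<1/2$.

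Put $M:=\OG(u)$. For $v\in M$, write $d=d(v)$, $a:=\mu(\OG(v)\setminus M)$ and $b:=\mu(\OG(v)\cap M)$. Then $b=1-d-a$ and $0\le a\le\delta\le d$. We count the embeddings through $u$, divided by $n^3$.
\begin{itemize}
\item Those with $0\mapsto u$ contribute at most $\int_M\delta b$.
\item Those with $1\mapsto u$ or $3\mapsto u$ contribute at most $2\int_M bd$, where $v$ is the image of $0$.
\item If $2\mapsto u$, then $0$ is mapped outside $M$. According as none, one or both of $1,3$ are mapped into $M$, the contribution is at most $\delta^3$, $2\int_Ma^2$ or $\int_Mab$.
\end{itemize}
Thus $\Lambda(G,u)/n^3\le\delta^3+\int_M\psi$, where $\psi:=(1-d-a)(\delta+2d+a)+2a^2$. Set $\sigma:=1-2d-a$, so that $\sigma\le1-2\delta$. Expanding both sides shows that
\[
2\psi=1+\delta+\sigma(\delta-\sigma)-3a(\delta-a)-2a(d-\delta).
\]
Hence $2\psi\le1+\delta+h(\delta)$, where $h(\delta):=\max\{\sigma(\delta-\sigma):\sigma\le1-2\delta\}$. The product $\sigma(\delta-\sigma)$ is non-positive for $\sigma\le0$, while for $0<\sigma\le1-2\delta$ we have
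\[
\sigma(\delta-\sigma)<\frac{\delta^2\sigma}{\delta+\sigma}\le\frac{\delta^2(1-2\delta)}{1-\delta}.
\]
Therefore
\[
\frac{\Lambda(G,u)}{n^3}\le\delta^3+\frac{(1-\delta)(1+\delta+h(\delta))}2<\delta^3+\frac{1-\delta^2}2+\frac{\delta^2(1-2\delta)}2=\frac12.
\]
As $h$ is continuous, the strict inequality persists in the limit. This is a contradiction.
\end{proof}

\begin{theorem}\label{th:6}
For $H_6$, we have $\lambda=1/8$, the problem is stable, and every extremal graph of large order is complete bipartite.
\end{theorem}

\begin{proof}
The non-adjacent ordered pairs inside $\OG(v)$ have measure $(1-d(v))^2-\int_{\OG(v)}d+\cut(v)$, and $t_6$ is the integral of $d(v)$ times this quantity. So a critical graph satisfies
\[
t_6=\frac12\int\cut(v)+o(1)=t_{10}+o(1)
\]
by Lemma~\ref{lm:regular} and~\eqref{eq:10}. Theorem~\ref{th:10} now shows that $\lambda=1/8$ and that critical graphs are within $o(n^2)$ flips of $T(\V x)$. Stability follows from Lemma~\ref{lm:critical}(b).

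Let $G$ be extremal. With $R:=(1-y_0)^2+(1-y_1)^2$, we have
\[
8p=SR+R+S+R=4-y_0(1-y_0^2)-y_1(1-y_1^2)-y_0y_1(4-S).
\]
So $Z=\{\V c_0,\V c_1,(0,0)\}$, and all three points are peaks. By Lemma~\ref{lm:local}, $G$ is the disjoint union of a complete bipartite graph with part sizes $a,b=(1/2+o(1))n$ and a graph on a set $L$ of size $\ell=o(n)$. Put $q:=ab$ and $K:=n^2-3n+4$.

As in~\cite{BP}, we sort the embeddings by how many vertices of $L$ they use. The images of $0$ and $2$ are both in $L$ or both outside it. So the number of embeddings with at most one vertex in $L$ is
\[
q\bigl((a-1)(a-2)+(b-1)(b-2)\bigr)+2\ell q(a+b-2)=q(K-2q-\ell^2-\ell).
\]
If exactly two vertices of $L$ are used, they are the image of $\{0,2\}$ when adjacent and of $\{1,3\}$ otherwise. Either way, each pair in $L$ gives $(1+o(1))n^2$ embeddings. There are $O(\ell^3n)$ further embeddings. Since $q=(1/4+o(1))n^2$, the total satisfies
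\begin{equation}\label{eq:6}
8\Lambda(G)=K^2-(K-4q)^2+2\ell(\ell-3)n^2+o(\ell^2n^2),
\end{equation}
with no error term when $\ell=0$.

For a complete bipartite graph of order $n$ we have $K-4q=(a-b)^2-3n+4$, which can be made $O(\sqrt n)$. Thus $8\Lambda(n)\ge K^2-O(n)$, and \eqref{eq:6} excludes $\ell=1,2$. If $\ell\ge3$, then $K-4q\ge K-(n-\ell)^2=(2\ell-3-o(\ell))n$. This case is excluded too, because $(2\ell-3)^2-2\ell(\ell-3)=\ell^2+(\ell-3)^2\ge\ell^2$. Hence $\ell=0$.
\end{proof}

\subsection{Graphs $H_4$, $H_5$ and $H_9$}

\subsubsection{Symmetrisation}

For $H_5$, symmetrisation was already used in~\cite{BP}, following Brown and Sidorenko~\cite{BS}. There each pair of vertices of $H$ makes a non-negative contribution. For $H_4$ and $H_9$ one pair can contribute negatively, but another pair compensates for it.

\begin{lemma}\label{lm:symm}
Let $H\in\{H_4,H_5,H_9\}$. Every graph can be made complete partite in steps, each of which flips fewer than $n$ pairs and does not decrease $t$.
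\end{lemma}

\begin{proof}
For non-adjacent $u\ne w$, let $G_{uw}$ be the result of making $w$ a clone of $u$. We first show that
\begin{equation}\label{eq:symm}
t(G_{uw})+t(G_{wu})\ge2t(G).
\end{equation}
Let $\mu$ now be any probability measure on $V(G)$, with $t$ and $e$ defined accordingly. Starting from the uniform measure, moving all the mass of $w$ to $u$ gives $t(G_{uw})$, and the opposite move gives $t(G_{wu})$. So it suffices to prove that $t$ is convex as mass moves from $w$ to $u$.

The second derivative is $2\sum D_{ij}$, summed over the three or two non-red pairs $ij$ of $H$, where
\[
D_{ij}:=\mathbb E\bigl[(\phi_i(u)-\phi_i(w))(\phi_j(u)-\phi_j(w))\bigr].
\]
Here the other two vertices of $H$ are mapped at random according to $\mu$, and $\phi_i(v)$ is the indicator that adding $i\mapsto v$ gives a homomorphism of $H-j$. The function $\phi_j$ is defined symmetrically. If $\phi_i\le\phi_j$ or $\phi_j\le\phi_i$ identically, then $D_{ij}\ge0$. This covers all three non-red pairs of $H_5$, and the pair $23$ of $H_4$.

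Let $X:=\Gamma(u)\setminus\Gamma(w)$, $Y:=\Gamma(w)\setminus\Gamma(u)$ and $W:=\Gamma(u)\cap\Gamma(w)$. The remaining terms for $H_4$ are
\[
D_{01}=\mu(X)\mu(X\cup W)+\mu(Y)\mu(Y\cup W),\qquad D_{12}=-e(X,Y\cup W)-e(Y,X\cup W),
\]
and their sum is at least $(\mu(X)-\mu(Y))^2$. The terms for $H_9$ are
\[
D_{03}=e(X,X\cup W)+e(Y,Y\cup W),\qquad D_{13}=-e(X\cup Y,W),
\]
and their sum is $e(X,X)+e(Y,Y)$. This proves~\eqref{eq:symm}.

Call two vertices \emph{twins} if their neighbourhoods are equal. Among the graphs reachable by such cloning steps without decreasing $t$, choose $G$ with the largest $t$ and then with the most pairs of twins. Suppose that $u,w$ are non-adjacent and not twins, where $u$ has at least as many twins as $w$. By maximality and~\eqref{eq:symm}, $t(G_{uw})=t(G)$. But $G_{uw}$ has more pairs of twins, a contradiction. So non-adjacent vertices are twins, and $G$ is complete partite.
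\end{proof}

\subsubsection{Complete partite graphs}

As in~\cite{LPSS}, let $\mathcal P$ be the space of non-increasing sequences $(x_0,x_1,\dots)$ of non-negative reals with sum at most $1$. It is compact under pointwise convergence. Since $x_i\le1/(i+1)$, the power sums $s_k:=\sum_ix_i^k$ are continuous on it for $k\ge2$. Define
\[
F_\theta:=s_2-s_2^2-\theta(s_3-s_4).
\]
For a complete partite graph with part ratios $x_i$, we have $t_4=\sum_ix_i^2(1-x_i)^2$ and
\[
t_5=\sum_ix_i(1-x_i)(s_2-x_i^2)=F_1,\qquad t_9=\sum_ix_i^2\bigl((1-x_i)^2-(s_2-x_i^2)\bigr)=F_2.
\]

\begin{lemma}\label{lm:opt}
Each of $\sum_ix_i^2(1-x_i)^2$, $F_1$ and $F_2$ has a unique maximiser in $\mathcal P$. The maximisers (padded with zeros) and the maxima are those in rows $4$, $5$ and $9$ of Table~\ref{ta:main} respectively.
\end{lemma}

\begin{proof}
The first case follows from $z^2(1-z)^2\le4z/27$, which is strict on $[0,1]$ except at $0$ and $1/3$.

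Let $\V x$ maximise $F_\theta$, where $\theta\in\{1,2\}$. We ignore the order of the entries. Note that
\begin{equation}\label{eq:bench}
F_1\bigl(\tfrac35,\tfrac1{10},\tfrac1{10},\tfrac1{10},\tfrac1{10}\bigr)=\tfrac3{20},\qquad F_2\bigl(\tfrac15,\dots,\tfrac15\bigr)=\tfrac{12}{125}.
\end{equation}
At $\V x$ we have $\partial F_\theta/\partial x_i=g(x_i)$ for the cubic
\begin{equation}\label{eq:g}
g(z):=4\theta z^3-3\theta z^2+(2-4s_2)z.
\end{equation}
We may move mass between positive entries, or discard it. So $g$ takes the same value $\nu\ge0$ on all positive entries. In particular, there are finitely many of them.

\smallskip
\emph{Step 1: there are at least three positive entries, and their sum is $1$.}
If $s_2\ge1/2$, then $g<0$ on $(0,3/4)$. So there is just one positive entry $z$, and $F_\theta=z^2(1-z)^\theta$ is at most $4/27$ for $\theta=1$ and $1/16$ for $\theta=2$. This contradicts~\eqref{eq:bench}. Thus $s_2<1/2$. A new small entry $\e$ would add $(1-2s_2)\e^2+O(\e^3)$ to $F_\theta$, so the sum must already be $1$. Now $s_2<1/2$ forces three positive entries.

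\smallskip
\emph{Step 2: the positive entries take at most two values.}
Three distinct values would be the roots of $g-\nu$. Their sum would be $3/4$, so there would be a fourth positive entry. Replace the three entries by the roots of $g-\nu'$, where $\nu'\ne\nu$ is close to $\nu$. Of their elementary symmetric functions only the product changes, say by $\Delta$. By Newton's identities, $s_1$ and $s_2$ stay fixed, $s_3$ changes by $3\Delta$, and $s_4$ changes by $4\cdot\frac34\Delta$. So we obtain another maximiser with the same cubic $g$. But $g$ takes both values $\nu$ and $\nu'$ on its positive entries, a contradiction.

\smallskip
\emph{Step 3: at most one positive value is repeated.}
Replacing entries $z,z$ by $z\pm\e$ changes $F_\theta$ by $g'(z)\e^2+O(\e^4)$. So a repeated value lies in the interval where $g'\le0$, and $g$ is injective on that interval.

\smallskip
Thus $\V x$ consists of $k\ge2$ entries $\alpha>0$ and one entry $\beta=1-k\alpha>0$, possibly equal to $\alpha$.

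\smallskip
\emph{The case $\theta=2$.}
Vary two entries with their sum $\sigma$ fixed, and let $\pi$ be their product. Up to additive constants, $s_2$, $s_3$ and $s_4$ equal $-2\pi$, $-3\sigma\pi$ and $2\pi^2-4\sigma^2\pi$. So $F_2$ is an affine function of $\pi$. If $\alpha\ne\beta$, their product can move in both directions, so this function is constant. A small move then gives a maximiser with three values, contrary to Step~2. Hence there are $m$ equal entries and $F_2=(m-1)(m-2)/m^3$. This is $2/27$, $3/32$ and $12/125$ for $m=3,4,5$, and it decreases for $m\ge5$.

\smallskip
\emph{The case $\theta=1$.}
Here $F_1$ equals
\[
f_k(\alpha):=k\bigl(\alpha-(2k+1)\alpha^2+(k^2+4k-1)\alpha^3-(2k^2+k-1)\alpha^4\bigr),
\]
and $\alpha$ is a root of
\[
f_k'(\alpha)=k\bigl(1-(k+1)\alpha\bigr)q_k(\alpha),\qquad q_k(\alpha):=1-(3k+1)\alpha+(8k-4)\alpha^2.
\]
The maximum exceeds $3/20$, since $f_4(1/10)=3/20$ and $f_4'(1/10)\ne0$. On the other hand, $q_2=(1-3\alpha)(1-4\alpha)$ and
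\[
f_k\Bigl(\frac1{k+1}\Bigr)=\frac{k^2}{(k+1)^3}\le\frac4{27},\qquad f_2\Bigl(\frac14\Bigr)=\frac{19}{128},\qquad f_3=\frac3{20}(1-q_3^2).
\]
None of these exceeds $3/20$, so $k\ge4$ and $q_k(\alpha)=0$.

Treat $k\ge4$ as a real variable. At both $1/(2k+1)$ and $1/k$, the quadratic $q_k$ has the sign of $-2k^2+7k-4$, which is negative. So $q_k$ has just one root $\alpha_k$ in $(0,1/k)$. This root is simple and satisfies $1-2k\alpha_k>\alpha_k$. By expanding, one checks that
\[
\frac{\partial f_k}{\partial k}(\alpha)=\alpha(1-k\alpha)q_k(\alpha)-\alpha^3\bigl((k-3)(1-2k\alpha)-\alpha\bigr),
\]
and this is negative at $\alpha_k$. As $f_k'(\alpha_k)=0$, the value $f_k(\alpha_k)$ is strictly decreasing in $k$. Hence $k=4$ and $\alpha=(13-\sqrt{57})/56$. Reducing modulo $q_4=28\alpha^2-13\alpha+1$ gives $f_4(\alpha)=(101+171\alpha)/784$, which is the value in the table.
\end{proof}

\subsubsection{Stability}

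\begin{theorem}\label{th:459}
For $H_4$, $H_5$ and $H_9$, the constant $\lambda$ is as in Table~\ref{ta:main}, and the problem is stable with the listed vector $\V x$ and perfectly $K_m$-stable.
\end{theorem}

\begin{proof}
Lemmas~\ref{lm:symm} and~\ref{lm:opt} give $\lambda$. We check that $\V x$ is rigid using Lemma~\ref{lm:convex}.

For $H_4$, with $R:=\sum_{i\ne j}y_i(1-y_j)$, we have
\[
27p=SR+2R+2S+2Q.
\]
This is quadratic in $y_i$ with leading coefficient $4-2(S-y_i)\ge0$. At a corner with $k=0,1,2,3$ ones it equals $0,10,16,12$, and $27\cdot4\lambda=16$.

For $H_9$, we have
\[
125p=\sum_{i\ne j}\Bigl(y_iy_j\sum_{l\ne j}(1-y_l)+y_iy_j+y_i^2y_j+3(1-y_i)y_j\Bigr).
\]
The terms $y_i^2y_j$ cancel, so $p$ is affine in each variable. At a corner with $k=0,\dots,5$ ones, $125p=k(k-1)(7-k)+3k(5-k)$ equals $0,12,28,42,48,40$, and $125\cdot4\lambda=48$.

For $H_5$, with $z_i:=x_iy_i$ and $R:=\sum_{i\ne j}z_i(1-x_i)(x_j-z_j)$, we have
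\[
p=\Bigl(\sum_iz_i\Bigr)\Bigl(\sum_iz_i^2\Bigr)+R+\sum_iz_i(s_2-x_i^2)+R.
\]
In each variable, the first term is convex and the others are affine. Consider the corner whose zeros form the set $J$, and put $\sigma_k:=\sum_{j\in J}x_j^k$. Recall that $g(x_j)=\nu$ for all $j$, with $g$ as in~\eqref{eq:g} for $\theta=1$. At this corner,
\begin{align*}
p&=(1-\sigma_1)(2s_2-\sigma_2)-s_3+\sigma_3+2\sigma_1(1-\sigma_1-s_2+\sigma_2)\\
&=2s_2-s_3+\nu|J|-\sum_{i,j\in J,\ i<j}x_ix_j(4-3x_i-3x_j).
\end{align*}
The roots of $g-\nu$ are $\alpha$, $1-4\alpha$ and $3\alpha-1/4$, so $\nu=\alpha(1-4\alpha)(12\alpha-1)$. From $0.09<\alpha<0.1$ we get $0<\nu<0.013$. Also $x_i+x_j<3/4$, so each term of the last sum exceeds $7\alpha^2/4>0.014>\nu$. As $|J|-\binom{|J|}2\le1$, the largest value at a corner is attained exactly when $|J|=1$. This value is $4\lambda$, because $\sum_jx_jp(\V c_j)=4\lim t(T(\V x))$ by double counting.

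So $\V x$ is rigid in all three cases. By Corollary~\ref{co:rigid}, only stability remains. We obtain it by stopping the symmetrisation midway, an idea used in~\cite{LPSS}. Write $T:=T(\V x)$. By Lemma~\ref{lm:opt} and the compactness of $\mathcal P$,
\begin{equation}\label{eq:partite}
\dedit(G,T)=o(n^2)\quad\text{for every almost extremal complete partite $G$.}
\end{equation}
Take $\e$ from Corollary~\ref{co:rigid}. Suppose that an almost extremal graph is at distance at least $\gamma n^2$ from $T$, for a constant $0<\gamma<\e$. Apply Lemma~\ref{lm:symm} to it. All graphs along the way are almost extremal, and the last one satisfies~\eqref{eq:partite}. So one of them is at distance $\gamma n^2+O(n)$ from $T$. Lemma~\ref{lm:critical}(b) then gives a critical graph at distance $(\gamma+o(1))n^2$ from $T$. It is complete partite by Corollary~\ref{co:rigid}, which contradicts~\eqref{eq:partite}.
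\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\section{Concluding remarks}

Part (c) of Theorem~\ref{th:main} does not extend to $H_6$, as was shown in~\cite{BP}. This can also be read off from~\eqref{eq:6}. A balanced complete bipartite graph with one isolated vertex added has $\Lambda(n)-O(n^2)$ embeddings, yet it needs $\Omega(n)$ flips to become a blowup of $K_2$.

The lemmas of Section~\ref{se:prelim} hold for red-blue graphs of any order, with the obvious changes of exponents and constants. Likewise, the computation in Lemma~\ref{lm:symm} shows that any $H$ admits symmetrisation provided that $\sum D_{ij}$ is always non-negative. The graphs $H_4$ and $H_9$ show that this can happen even when the red edges do not form a complete partite graph.

\end{document}
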